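# The filling problem for compact CR manifolds of Lorentzian signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which small deformations of a compact boundary of Levi signature $(1,n-2)$ bound a complex manifold. In dimension $2n-1\neq7$ the fillable structures have infinite codimension, as conjectured by Biquard, who had treated the hyperquadrics. Moreover, a generic structure has no filling on that side at all, small or not. In dimension 7 we prove corresponding results for hypersurfaces that separate a closed complex manifold, and we show that the conjecture is false in general.

Let $N$ be a compact connected complex manifold of dimension $n\ge2$, whose boundary $X$ has nondegenerate Levi form. Complex structures are taken to be smooth up to the boundary and formally integrable. A small deformation of the CR structure of $X$ is *fillable* if it is induced by a small deformation of $N$. A domain in a closed complex manifold is *stable* if all its small deformations come from displacing its boundary.

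Write $T=T^{1,0}N$. By Kiremidjian [Kir79], every small deformation of $X$ is fillable if $H^2_c(N,T)=0$ and the number of positive Levi eigenvalues is not one. By Hamilton [Ham77], a domain $N$ is stable if $H^1(N,T)=0$ and the number of negative eigenvalues is not one. For filling, this leaves the signature $(1,n-2)$.

The case $n=2$ is studied in [BE90, Eps92, Lem92, Bla94]. In higher dimension, Biquard [Biq02a, Biq02b] treated the quadric
$$|z_1|^2+|z_2|^2=|z_3|^2+\dots+|z_{n+1}|^2\quad\text{in }P^n.$$
Using its circle action, he showed that a small deformation is fillable exactly when its negative Fourier coefficients vanish in a suitable gauge. He deduced that the obstruction space has infinite dimension and that the complementary domain is unstable. He conjectured that these phenomena persist, up to finite-dimensional obstructions, for all manifolds of signature $(1,n-2)$. He did not consider fillings far from $N$.

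For general compact manifolds of this signature, the closest result I know is linear. Brinkschulte and Hill [BH17] construct CR line bundles that are nowhere locally trivial, in every dimension except 7. The nonembeddable structures of Jacobowitz and Trèves [JT83] are local.

Let $H^*_c$ be the cohomology of the smooth forms on $N$ whose tangential restriction $u_b$ to $X$ vanishes. There is an exact sequence
$$H^1(N,T)\to H^1_b(X,T)\xrightarrow{\ \delta\ }H^2_c(N,T)\to H^2(N,T),$$
and the *obstruction space* is $\mathcal W=\operatorname{im}\delta$. By Gray's theorem we may keep the contact structure fixed. A deformation of $X$ is then a section $\phi$ of a bundle $\mathcal C$, recalled in section 1. Our hypothesis is the following.

**(H)** *The Levi form of $N$ has signature $(1,n-2)$. If $n=4$, then $N$ is a domain in a closed complex manifold.*

**Theorem 1.** *Assume* (H), *and let $r=2\dim H^1_c(N,T)$, which is finite. Then $\mathcal W$ has infinite dimension. There are holomorphic families $(\phi_t)_{t\in Z}$ of smooth CR structures, with $\phi_0=0$, over analytic germs $Z$ of arbitrarily large dimension, with the following property. For some neighbourhood $\mathcal U$ of the complex structure of $N$, the parameters $t$ such that $\phi_t$ has a filling in $\mathcal U$ form a set of Hausdorff dimension at most $r$. In particular, some real analytic path of CR structures starting at $0$ immediately becomes nonfillable.*

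The negative Fourier coefficients are replaced by a holomorphic map. We write $L^2_s$ for Sobolev spaces and fix an integer $s>n+2$.

**Theorem 2.** *Suppose that the Levi form has at least one positive eigenvalue. There is a holomorphic map $\kappa$, from a neighbourhood of $0$ in $L^2_{s+1/2}(X,\mathcal C)\times H^1_c(N,T)$ to the $L^2$ completion of $H^2_c(N,T)$, with $\kappa(0,0)=0$ and $d_0\kappa(\phi,h)=\delta\phi$ for closed $\phi$, such that:*

1. *if $\phi$ is a smooth CR structure and $\kappa(\phi,h)=0$, then $\phi$ has a smooth filling, which tends to $N$ as $(\phi,h)\to0$;*
2. *if $\phi$ has a filling close enough to $N$, then $\kappa(\phi,h)=0$ for some $h$, which tends to $0$ as the filling tends to $N$.*

The next statement allows fillings of any size and any topology.

**Theorem 3.** *Let $(X,H)$ be a closed contact manifold. In the Baire space of smooth CR structures with contact distribution $H$, those that bound a complex manifold satisfying* (H) *form a meagre set.*

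Thus a generic five-dimensional CR structure of signature $(1,1)$ bounds no compact complex manifold. For every $n$, a generic small deformation of the quadric bounds none on the side with one positive eigenvalue (see section 3 for $n=4$).

**Corollary 4.** *Let $V=N\cup M$ be a closed complex manifold cut along $X$, with $N$ of signature $(1,n-2)$. A small deformation of $M$ extends to a small deformation of $V$ if and only if its boundary is fillable in $N$. If $n\ge4$, there are holomorphic families of deformations of $M$, of arbitrarily large dimension, in which those that so extend form a set of Hausdorff dimension at most $r$. In particular $M$ is unstable.*

The extra hypothesis in dimension 7 cannot be removed.

**Theorem 5.** *There is a compact complex fourfold $N$, with boundary of signature $(1,2)$, for which $\mathcal W=0$. Every real analytic path of CR structures starting at that of $\partial N$ is fillable for small values of the parameter.*

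Two questions are left open. I do not know whether, in dimension 7, there is an example in which *every* nearby smooth structure is fillable. The instability in Corollary 4 is proved only for $n\geq4$.

Section 1 constructs CR structures by Kuranishi's method, using the subbundle and the type of norm introduced by Akahori [Aka81]. Section 2 follows Kiremidjian in using the dual of the $\bar\partial$-Neumann problem. That problem controls all $(1,0)$ derivatives, which are the only ones in the integrability equation, so the ordinary implicit function theorem suffices. Section 3 treats stability. All arguments special to dimension 7 are in section 4.

## 1. The CR structures on $X$

### Integrability

Let $H$ be the contact distribution, $\eta$ a contact form and $R$ its Reeb field. Along $X$ we identify
$$T=T_{\mathbb C}X/T^{0,1}X=T^{1,0}X\oplus\mathbb CR.$$
Forms with values in $T^{1,0}X$ are called *horizontal*. The form $\bar\partial_bR$ is horizontal. If $\phi$ is horizontal and $\beta$ is scalar, the $R$-component of $\bar\partial_b(\phi+\beta\otimes R)$ is $\bar\partial_b\beta+\flat\phi$. Here $\flat$ is contraction with $d\eta$, and it maps $T^{1,0}X$ isomorphically onto $\Lambda^{0,1}$.

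Let $\mathcal C$ be the bundle of horizontal $(0,1)$-forms killed by $\flat$. If a $(0,1)$-form $u$ has $R$-component $\beta$ and $\bar\partial_bu$ is horizontal, then
$$u-\bar\partial_b(\flat^{-1}\beta)\ \text{ is a section of }\mathcal C.\tag{1.1}$$
In particular, every class in $H^1_b(X,T)$ is represented by a section of $\mathcal C$.

A nearby complex structure on $H$ has $(0,1)$ space $\{v+\phi v\}$, with $\phi$ horizontal. The brackets of these vector fields lie in $H_{\mathbb C}$ exactly when $\flat\phi=0$. In that case the integrability tensor is the horizontal form
$$F(\phi)=\bar\partial_b\phi+Q(\phi),$$
where $Q$ is quadratic and contains one derivative, taken along $H$. The Jacobi identity for three of these vector fields gives
$$\bar\partial_bF(\phi)=b_\phi F(\phi),\tag{1.2}$$
where $b_\phi$ is a linear differential operator, polynomial in the jets of $\phi$, and $b_0=0$.

The same holds on $N$, with $F(\mu)=\bar\partial\mu+\frac12[\mu,\mu]$ and $b_\mu=-[\mu,\cdot\,]$. The almost complex structure $\mu$ induces $\phi\in\mathcal C$ on $X$ exactly when $\mu_b=\phi$, and then $F(\mu)_b=F(\phi)$.

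### Deformations

Assume (H) for the rest of this section. Put
$$E^\sigma=\{u\in L^2_\sigma:\nabla_Hu\in L^2_\sigma\}.$$
Since $H$ is a contact distribution, $E^\sigma\subset L^2_{\sigma+1/2}$. The Kohn Laplacian $\Box_b$ differs from a sub-Laplacian by a first order operator. Hence, in every degree and whenever the right side is finite,
$$\|\nabla_Hu\|_\sigma\lesssim\|\bar\partial_bu\|_\sigma+\|\bar\partial_b^*u\|_\sigma+\|u\|_{\sigma+1/2}.\tag{1.3}$$

Kohn's condition $Y(q)$ holds for $q\neq1,n-2$. In these degrees $H^q_b$ has finite dimension, and $\bar\partial_b$ has closed range from degree $q-1$ and from degree $q$. Moreover $\bar\partial_b^*\Box_b^{-1}$ gains half a derivative, and $\bar\partial_b\Box_b^{-1}\bar\partial_b^*$ preserves Sobolev spaces [FK72, ch. 5].

Let $\mathcal B^\sigma$ be the closure in $L^2_\sigma$ of the smooth exact $(0,2)$-forms, either scalar or $T$-valued.

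**Lemma 1.1.** *For $\sigma\ge s$ there is a bounded linear map $\psi\mapsto u$ from $\mathcal B^\sigma$ to $E^\sigma$ with $\bar\partial_bu=\psi$ and $\bar\partial_b^*u=0$.*

*Proof.* If $n\ne4$, condition $Y(2)$ holds. Take $u=\bar\partial_b^*\Box_b^{-1}\psi$ and apply (1.3). For $n=4$ see section 4. ∎

**Lemma 1.2.** *The operator $D=\bar\partial_b:E^s(\mathcal C)\to L^2_s$ has closed range.*

*Proof.* The range lies in the closed space $\mathcal B$ of horizontal elements of $\mathcal B^s$. Given $\psi\in\mathcal B$, let $u=u_H+\beta\otimes R\in E^s$ be the solution from Lemma 1.1.

Then $\bar\partial_b\beta=-\flat u_H$ lies in $E^s$, and by Friedrichs' lemma it lies in $\mathcal B^{s+1/2}$. A second application of Lemma 1.1 gives $\beta'\in E^{s+1/2}\subset L^2_{s+1}$ with $\bar\partial_b\beta'=\bar\partial_b\beta$ and $\bar\partial_b^*\beta'=0$. Applying (1.3) to the horizontal derivatives of $\beta'$ shows that $\nabla_H\beta'\in E^s$. Therefore
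$$\phi=u-(\beta-\beta')\otimes R-\bar\partial_b(\flat^{-1}\beta')$$
is horizontal and belongs to $E^s$. Furthermore
$$\bar\partial_b\phi=\psi+(\beta-\beta')\wedge\bar\partial_bR.$$
This form is horizontal, so $\phi$ is a section of $\mathcal C$. Its last term is bounded in $L^2_{s+1/2}$, and so defines a compact operator on $\mathcal B$. The range of $D$ thus has finite codimension in $\mathcal B$, and is closed. ∎

Let $P$ be the Moore–Penrose inverse of $D$. Thus $PD$ is the orthogonal projection onto $(\ker D)^\perp$.

**Lemma 1.3.** *There are an integer $r_0$ and a subspace $\mathcal T$, of finite codimension in the smooth closed sections of $\mathcal C$, with the following property. For each finite-dimensional $S\subset\mathcal T$, there is a holomorphic map $t\mapsto\phi_t=t+O(|t|^2)$ from a ball in $S$ to $C^\infty(X,\mathcal C)$ such that the analytic set $Z=\{F(\phi_t)=0\}$ has dimension at least $\dim S-r_0$ at $0$.*

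*Proof.* The quadratic map $Q:E^s\to L^2_s$ is bounded. The equation
$$\phi_t=t-PQ(\phi_t)\tag{1.4}$$
therefore defines $\phi_t\in E^s$, holomorphically in $t$.

To prove smoothness we use the parameter trick, as in [Ang90]. Choose finitely many contact vector fields spanning $TX$. Compose their flows at times $\tau=(\tau_1,\dots,\tau_m)$, and lift to our bundles by parallel transport. This gives operators $U_\tau$ on $E^s$ and $L^2_s$.

The conjugates $D_\tau,Q_\tau$ of $D,Q$, and the transported inner products, are differential expressions of the same type, with coefficients smooth in $\tau$. So they depend smoothly on $\tau$ in norm. The spectrum of $D_\tau^*D_\tau$ is independent of $\tau$, and its nonzero part is bounded away from $0$ by Lemma 1.2. Integrating around that part, we see that
$$P_\tau=U_\tau PU_\tau^{-1}=\frac1{2\pi i}\oint z^{-1}(z-D_\tau^*D_\tau)^{-1}D_\tau^*\,dz$$
is smooth in $\tau$.

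Now $U_\tau\phi_t$ solves $\phi=U_\tau t-P_\tau Q_\tau(\phi)$. By the implicit function theorem it is smooth in $(t,\tau)$. Hence all derivatives of $\phi_t$ lie in $E^s$ and are holomorphic in $t$. Likewise, the identity $U_\tau P=P_\tau U_\tau$ shows that $P$ preserves smoothness.

We next bound the codimension of $Z$ for $n\neq4$, leaving $n=4$ to section 4. Let $\mathcal T$ consist of all smooth closed sections. Let $\mathfrak g^2$ be the space of smooth horizontal $(0,2)$-forms, and $\mathcal P$ the space of smooth sections of $\mathcal C$ orthogonal to $\ker D$. By (1.1) and the finiteness of $H^2_b(X,T)$,
$$\bar\partial\mathcal P\text{ has finite codimension }r_0\text{ among the closed elements of }\mathfrak g^2.\tag{1.5}$$
Choose an algebraic splitting $\mathfrak g^2=\bar\partial\mathcal P\oplus\mathcal K\oplus\mathcal R$ in which the first two summands make up the closed elements.

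Degree by degree, construct a formal series $x=t+\cdots$, with higher coefficients in $\mathcal P$, such that $F(x)$ has no component in $\bar\partial\mathcal P$. Its $r_0$ components along $\mathcal K$ generate an ideal $I$, contained in the maximal ideal $\mathfrak m$ of $\mathbb C[[t]]$.

Over $A=\mathbb C[[t]]/(I+\mathfrak m^j)$ we have $F(x)\in\mathcal R\otimes A$. Since $\bar\partial$ is injective on $\mathcal R$, (1.2) shows that $F(x)\in\mathcal R\otimes\mathfrak m^iA$ implies $F(x)\in\mathcal R\otimes\mathfrak m^{i+1}A$. Thus $F(x)=0$ over $A$.

Applying $P$, we find that $x$ satisfies (1.4) over $A$, so it agrees there with the Taylor series of $\phi_t$. All scalar components of $F(\phi_t)$ therefore lie in $\bigcap_j(I+\mathfrak m^j)=I$. Krull's height theorem gives the dimension bound. ∎

## 2. Filling

### The linear problem

Suppose that the Levi form has $p\ge1$ positive eigenvalues. Fix a Hermitian metric, and let $\vartheta$ be the formal adjoint of $\bar\partial$.

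The Hodge star turns the boundary condition $u_b=0$ on $T$-valued $(0,q)$-forms into the $\bar\partial$-Neumann condition on $T^*$-valued $(n,n-q)$-forms. Condition $Z(n-q)$ holds exactly when $q\ne p+1$. In those degrees we have the following results [KN65; FK72, ch. 2–3], whose proofs use only formal integrability.

- For $u_b=0$,
$$\|u\|_{1/2}\lesssim\|\bar\partial u\|+\|\vartheta u\|+\|u\|.\tag{2.1}$$
- The harmonic space $\mathbb H^q$ has finite dimension and is isomorphic to $H^q_c$.
- The Green operator $\Gamma_q$ preserves smoothness. The operators $\bar\partial\Gamma_q$, $\vartheta\Gamma_q$ and $\Gamma_q\vartheta$ gain half a derivative, and $\bar\partial\Gamma_q\vartheta$ preserves Sobolev spaces.

We also need the following estimate, valid in every degree for $u_b=0$ and integers $k\geq0$:
$$\|\nabla^{1,0}u\|_k\lesssim\|\bar\partial u\|_k+\|\vartheta u\|_k+\|u\|_{k+1/2}.\tag{2.2}$$
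Indeed, the Morrey–Kohn–Hörmander identity, transported by the star, gives
$$\|\nabla^{1,0}u\|^2\lesssim\|\bar\partial u\|^2+\|\vartheta u\|^2+\|u\|^2+\int_X|u|^2.$$
Write a normal vector field as the sum of a $(1,0)$ field and a complex field tangent to $X$. Stokes' formula then gives
$$\int_X|u|^2\lesssim\|u\|\,\|\nabla^{1,0}u\|+\|u\|_{1/2}^2.\tag{2.3}$$
This proves the case $k=0$. For $k>0$, apply that case to the tangential derivatives of $u$, the commutators being $O(\|u\|_k)$. The normal derivatives of $\nabla^{1,0}u$ are then recovered from the ellipticity of $\bar\partial+\vartheta$.

Put $G=\Gamma_1\vartheta$, acting on $(0,2)$-forms, and $\Pi=\bar\partial G$. Then $\Pi$ is the orthogonal projection onto the closure of $\{\bar\partial v:v_b=0\}$. The form $v=G\psi$ is characterized by
$$v_b=0,\qquad\vartheta v=0,\qquad v\perp\mathbb H^1,\qquad\bar\partial v=\Pi\psi.$$
Let $\mathbb H^2$ be the $L^2$ harmonic space in degree 2, and put $\mathcal E^s=\{u\in L^2_s:\nabla^{1,0}u\in L^2_s\}$.

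**Lemma 2.1.**

1. *$G$ is bounded from $L^2_s$ to $\mathcal E^s$.*
2. *If a $(0,2)$-form $u\in L^2_1$ satisfies $u_b=0$, $\Pi u=0$ and $u\perp\mathbb H^2$, then $\|u\|+\|\nabla^{1,0}u\|\lesssim\|\bar\partial u\|$.*
3. *$H^2_c(N,T)$ is the dense subspace of smooth elements of $\mathbb H^2$. It has infinite dimension exactly when $p=1$.*

*Proof.* The first assertion follows from (2.2). For $p\ge2$, the others follow from (2.1) and (2.2) in degree 2.

For $p=1$, degrees 1 and 3 are subelliptic. A form with $u_b=0$ therefore decomposes as
$$u=\bar\partial\Gamma_1\vartheta u+\vartheta\Gamma_3\bar\partial u+u_0,\qquad u_0\in\mathbb H^2.$$
In the second assertion $\vartheta u=0$ and only the middle term remains. So $\|u\|_{1/2}\lesssim\|\bar\partial u\|$, and (2.2) applies.

The decomposition preserves smoothness, which identifies $H^2_c$ and shows that it is dense. If $\mathbb H^2$ had finite dimension, the decomposition would give (2.1) in degree 2. By (2.2) and (2.3) we would obtain
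$$\int_X|u|^2\lesssim\|\bar\partial u\|^2+\|\vartheta u\|^2+\|u\|^2.$$
By Hörmander's theorem [Hör65, §3.2], this estimate forces $Z(n-2)$, which fails here. ∎

### The filling condition

*Proof of Theorem 2.* The Dirichlet problem for $\vartheta\bar\partial$ on sections of $T$ is uniquely solvable, because a holomorphic section vanishing on $X$ is zero. We may therefore correct a standard extension operator, by a term $\bar\partial w$ with $w|_X=0$ and by an element of $\mathbb H^1$, to obtain $e:L^2_{s+1/2}(X)\to L^2_{s+1}(N)$ with
$$(e\phi)_b=\phi,\qquad\vartheta e\phi=0,\qquad e\phi\perp\mathbb H^1.$$
We can take $e$ independent of $s$.

The bracket involves only $(1,0)$ derivatives, so it is bounded from $\mathcal E^s\times\mathcal E^s$ to $L^2_s$. For small $\phi$ and $h\in\mathbb H^1$, the equation
$$\mu=e\phi+h-G\big(\bar\partial e\phi+\tfrac12[\mu,\mu]\big)\tag{2.4}$$
thus has a unique small solution $\mu(\phi,h)\in\mathcal E^s$, holomorphic in $(\phi,h)$. It satisfies $\mu_b=\phi$, $\vartheta\mu=0$ and
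$$F(\mu)=(1-\Pi)\big(\bar\partial e\phi+\tfrac12[\mu,\mu]\big).$$
Define $\kappa(\phi,h)$ to be the orthogonal projection of $F(\mu)$ onto $\mathbb H^2$. Its linear part is the projection of $\bar\partial e\phi$, which is $\delta\phi$ when $\phi$ is closed.

Suppose that $F(\phi)=0$ and $\kappa(\phi,h)=0$. Then $\Omega=F(\mu)$ satisfies the hypotheses of Lemma 2.1(2). The Bianchi identity gives
$$\|\Omega\|+\|\nabla^{1,0}\Omega\|\lesssim\|[\mu,\Omega]\|\lesssim\|\mu\|_{C^1}\big(\|\Omega\|+\|\nabla^{1,0}\Omega\|\big).$$
Hence $\Omega=0$ when $\mu$ is small.

If $\phi$ is smooth, so is $\mu$. Indeed, $v=\mu-e\phi$ satisfies $v_b=0$ and a first order elliptic system
$$\mathcal Dv:=(\bar\partial v+\mu\cdot\nabla^{1,0}v,\ \vartheta v)=f,$$
where $f$ is a polynomial in $\mu$ with smooth coefficients. By (2.1), (2.2) and the smallness of $\sup|\mu|$, we have $\|w\|_{1/2}\lesssim\|\mathcal Dw\|+\|w\|$ whenever $w_b=0$.

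Assume $\mu\in L^2_\sigma$ with $\sigma\ge s$. Apply this estimate, in boundary charts, to mollified tangential derivatives of $v$ of order $\sigma$. The commutators stay bounded in $L^2$ by the Kato–Ponce inequality [KP88], since $\mu\in C^1\cap L^2_\sigma$. So $v$ gains half a tangential derivative, and the elliptic system supplies the normal ones. Smoothness follows by induction.

By uniqueness, $\mu(\phi,h)$ does not depend on $s$ near the origin. It therefore tends to $0$ in $C^\infty$ with $(\phi,h)$. This proves (1).

For (2), let $J'$ be a filling of $\phi$ close to the complex structure $J$ of $N$. For a small vector field $w\in L^2_{s+2}$ vanishing on $X$, let $\mu_w$ describe $(\exp w)^*J'$ relative to $J$. The map $(w,J')\mapsto\vartheta\mu_w\in L^2_s$ is $C^1$ for $J'$ in $C^{s+4}$. Its differential in $w$ at $(0,J)$ is, up to sign, the invertible Dirichlet operator $\vartheta\bar\partial$.

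So there is a $w$ with $\vartheta\mu_w=0$, and $\mu_w\to0$ in $L^2_{s+1}$ as $J'\to J$. We still have $(\mu_w)_b=\phi$ and $F(\mu_w)=0$. Let $h$ be the projection of $\mu_w$ onto $\mathbb H^1$. The characterization of $G$ shows that $\mu_w$ solves (2.4). Hence $\kappa(\phi,h)=0$. ∎

### The obstructions

*Proof of Theorem 1.* The map $H^2_c(N,T)\to H^2(N,T)$ has finite rank. For $n\ne4$ its target has finite dimension, by $Z(2)$; for $n=4$ see section 4. Its kernel $\mathcal W$ therefore has infinite dimension, by Lemma 2.1(3).

Choose $S\subset\mathcal T$, of arbitrarily large dimension, on which $\delta$ is injective. Let $\phi_t$ and $Z$ be given by Lemma 1.3, and let $\pi:\mathbb H^2\to S$ be a bounded left inverse of $\delta|_S$. Then
$$\pi\kappa(\phi_t,h)=t+O(|t|^2+|h|^2).$$
For small $t$ and $|h|\le\varepsilon$, the equation $\kappa(\phi_t,h)=0$ thus forces $t=f(h)$, with $f$ holomorphic. The set $\Sigma=f(\{|h|\le\varepsilon\})$ is compact and subanalytic, and has Hausdorff dimension at most $r$.

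By Theorem 2(2), there is a neighbourhood $\mathcal U$ of $J$ such that every boundary structure $\phi$ of an element of $\mathcal U$ satisfies $\kappa(\phi,h)=0$ for some $|h|\le\varepsilon$. Since $h$ ranges over a compact set, this condition passes to limits. Write $\partial\mathcal U$ for the set of these boundary structures. We have shown that
$$\phi_t\notin\overline{\partial\mathcal U}\qquad\text{for small }t\in Z\setminus\Sigma.\tag{2.5}$$
If $2\dim Z>r$, then $0$ lies in the closure of $Z\setminus\Sigma$. The curve selection lemma [BM88] gives the real analytic path. ∎

*Proof of Theorem 3.* The CR structures with distribution $H$ form a closed subset of an open set in a Fréchet manifold, hence a Baire space.

Up to diffeomorphisms fixing $X$, only countably many compact manifolds have boundary $X$. On each of them, choose a countable base for the $C^\infty$ topology on the complex structures inducing $H$.

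Let $J$ be such a structure satisfying (H). By (2.5), it lies in a basic open set $\mathcal U$ such that its boundary structure is not an interior point of $\overline{\partial\mathcal U}$. That boundary structure therefore belongs to the frontier of the closed set $\overline{\partial\mathcal U}$. These frontiers are nowhere dense, and there are countably many of them. ∎

## 3. Stability

### Gluing

The following fact is classical.

**Lemma 3.1.** *Let complex structures on $N$ and $M$ induce the same CR structure on $X$ from opposite sides. After a diffeomorphism of $N$ fixing $X$, they glue to a smooth complex structure on $N\cup M$. If both are close enough to a given smooth structure on $N\cup M$, the diffeomorphism can be taken close to the identity in any prescribed $C^k$ norm.*

*Proof.* Extend the structure of $M$ smoothly across $X$. The extension is integrable to infinite order along $X$. By adjusting the normal derivative of a diffeomorphism, we make the two structures agree along $X$.

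Let $\rho$ be a defining function, and suppose the structures differ by $\mu=\rho^j\nu$, with $j\ge1$. Integrability gives $\bar\partial\rho\wedge\nu=0$ on $X$, so $\nu=\bar\partial\rho\otimes v$ there. The flow of a constant multiple of $\rho^{j+1}\operatorname{Re}v$ removes this term.

Borel's lemma completes the construction. Finitely many steps depend continuously on the data, and the remaining terms can be cut off so as to be $C^k$-small. ∎

For the quadric with $n=4$, every small deformation is fillable on the side with two positive eigenvalues, by Kiremidjian's theorem [Biq02b]. By Lemma 3.1, any filling on the other side satisfies (H). So Theorem 3 applies to all such fillings, as stated in the introduction.

### Proof of Corollary 4

The equivalence follows from Lemma 3.1 in one direction, and by restriction to $N$ in the other.

If $n\ge4$, the Levi form of $M$ has $n-2\ge2$ positive eigenvalues. Theorem 2 applies to $M$, and its map $\kappa_M$ has a finite-dimensional target. For the family of Theorem 1, the set
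$$Z'=\{t\in Z:\kappa_M(\phi_t,0)=0\}$$
has dimension at least $\dim Z-\dim H^2_c(M,T)$. For $t\in Z'$, equation (2.4) on $M$ gives a holomorphic family of complex structures with boundaries $\phi_t$. Such a structure can extend to a small deformation of $V$ only if $t\in\Sigma$. ∎

## 4. The case of dimension 7

### Hypersurfaces of a closed manifold

Let $n=4$ and $V=N\cup M$. Condition $Y(2)$ now fails on $X$. However, $Z(1)$ holds on $N$ and $Z(2)$ holds on $M$. We supply the three steps postponed above.

Let $K=\bar\partial^*\Box^{-1}$ on $V$. For a tangential form $w$ on $X$, let $\{w\}=\bar\partial\chi_N\wedge w$ be the corresponding current, where $\chi_N$ is the characteristic function of $N$. Then $\bar\partial\{w\}=-\{\bar\partial_bw\}$.

By the transmission property [BdM71], $K$ sends piecewise smooth forms, and such currents with $w$ smooth, to forms that are smooth up to $X$ on each side. Moreover, on each side,
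$$\|K\{w\}\|_{\sigma+1/2}\lesssim\|w\|_\sigma.$$

*Finite rank.* A closed form on $N$ with $u_b=0$, extended by zero, is closed on $V$. If it is orthogonal to the harmonic forms of $V$, it equals $\bar\partial Ku$. Hence $H^2_c(N,T)\to H^2(N,T)$ has finite rank.

*Proof of Lemma 1.1.* Let $\psi=\bar\partial_bw$ with $w$ smooth. At the cost of a finite-dimensional space of smooth exact forms, we may assume that $\{w\}$ has no harmonic part.

Put $g=K\{\psi\}$. Then $\{w\}=\bar\partial K\{w\}-g$, so the restrictions $g_N$ and $g_M$ are exact. Also $\bar\partial g=\{\psi\}$, which says that $(g_N)_b-(g_M)_b=\psi$.

The minimal solutions of $\bar\partial u_N=g_N$ and $\bar\partial u_M=g_M$ gain half a derivative, by $Z(1)$ on $N$ and $Z(2)$ on $M$. Their $L^2_{\sigma+1}$ norms are therefore $O(\|\psi\|_\sigma)$. By the trace theorem, $u=(u_N)_b-(u_M)_b$ satisfies
$$\bar\partial_bu=\psi,\qquad\|u\|_{\sigma+1/2}\lesssim\|\psi\|_\sigma.$$
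Since $Y(0)$ holds, we may replace $u$ by $u-\bar\partial_b\Box_b^{-1}\bar\partial_b^*u$. Estimate (1.3) and density finish the proof. ∎

*End of the proof of Lemma 1.3.* We run the formal argument on $M$, with the following choices.

- $\mathcal T$ consists of the smooth sections of $\mathcal C$ that extend to closed forms on $M$. It has finite codimension among the closed sections, because $H^2_c(M,T)$ has finite dimension.
- $\mathfrak g^2$ consists of the smooth $(0,2)$-forms on $M$ with horizontal boundary value.
- $\mathcal P$ consists of the smooth $(0,1)$-forms on $M$ whose boundary value is a section of $\mathcal C$ orthogonal to $\ker D$.

To check (1.5), take a closed $\psi\in\mathfrak g^2$. Since $H^2(M,T)$ has finite dimension, finitely many linear conditions ensure that $\psi=\bar\partial x$. By (1.1) we may assume that $x_b$ is a section of $\mathcal C$. Under finitely many further conditions, the closed section $x_b-PDx_b$ lies in $\mathcal T$. Subtracting a closed extension of it puts $x$ in $\mathcal P$.

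Now start the formal series with a closed extension of $t$, chosen linearly in $t$. The same argument gives $F(x)=0$ over $A$. Restricting to $X$, we get $F(x_b)=0$, so $x_b$ solves (1.4) over $A$. The conclusion is unchanged. ∎

### A counterexample

The construction twists a torus-invariant domain by a flat holonomy, in the spirit of Barrett's nonembeddable three-dimensional tori [Bar88].

On $B=\mathbb C^2/\mathbb Z[i]^2$, take Hermitian line bundles $L_1,L_2$ whose constant curvature forms $\omega_1,\omega_2$ correspond to the Hermitian matrices
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Every nonzero real combination of these has signature $(1,1)$.

The group $(\mathbb C^*)^2$ acts on $V=P(\mathcal O\oplus L_1\oplus L_2)$. On the principal bundle formed by the open orbits, put $y=(\log|z_1|,\log|z_2|)$, where $z_j\in L_j$. Let
$$N_0=V\setminus\{|y|<1\}.$$
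On the complex tangent space of $\{|y|=1\}$, the form $i\partial\bar\partial|y|^2$ splits as a direct sum. It is positive on the vertical line, and a nonzero multiple of $y_1\omega_1+y_2\omega_2$ on the horizontal plane. So $N_0$ has signature $(1,2)$.

The map
$$m=\frac{(|z_1|^2,|z_2|^2)}{1+|z_1|^2+|z_2|^2}$$
is smooth on $V$, and equals $m_0=(\frac13,\frac13)$ exactly where $y=0$. Thus $\theta=\frac1{2\pi}\arg(m-m_0)$ is a smooth map from a neighbourhood of $N_0$ to $\mathbb R/\mathbb Z$. It has degree one on the circle $|y|=1$.

For small $a\in\mathbb C^2$, the locally defined maps $x\mapsto e^{\theta(x)a}\cdot x$ are local diffeomorphisms. Different choices of the lift of $\theta$ change them by automorphisms of $V$. They therefore pull back a single complex structure $J_a$.

Fix a small $a\in\mathbb R^2$ with $a_1/a_2$ irrational, and let $N=(N_0,J_a)$. Its signature is still $(1,2)$.

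**Lemma 4.1.** *Let $0\to\mathcal O^2\to\mathcal A\to T_B\to0$ be the Atiyah sequence of $(L_1,L_2)$. For $X=\partial N$,*
$$H^1_b(X,T)=H^1(B,\mathcal A)\oplus H^0(B,\mathcal A)\,d\theta,\qquad H^1_b(X,\mathcal O)=H^1(B,\mathcal O)\oplus\mathbb C\,d\theta.$$

*Proof.* The manifold $X$ is the product of the unit torus bundle of $(L_1,L_2)$, with fibre angles $\varphi_1,\varphi_2$, and a circle with coordinate $\tau\in\mathbb R/\mathbb Z$. Put
$$c(\tau)=(\cos2\pi\tau,\sin2\pi\tau)+\theta(\tau)a,$$
so that $c(\tau+1)=c(\tau)+a$. The bundle $T^{0,1}X$ is spanned by the horizontal lifts of $T^{0,1}B$ and by
$$\bar L=\partial_\tau+i\sum_jc_j'(\tau)\,\partial_{\varphi_j},$$
which commutes with these lifts. The CR bundle $T$ is the pullback of $\mathcal A$. Thus
$$\bar\partial_b=\bar\partial_B+d\tau\wedge\bar L.$$

On the component of weight $\xi\in\mathbb Z^2$, the field $\bar L$ acts as $\partial_\tau-\xi\cdot c'(\tau)$. For $\xi\ne0$ this operator is invertible on the circle, because $e^{\xi\cdot a}\neq1$. Its inverse gives a contracting homotopy, so the complex is acyclic in each nonzero weight.

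A closed $(0,1)$-form with no invariant part is thus a $C^\infty$ limit of exact forms. It is exact, because $Y(0)$ gives closed range in degree 0. In weight zero, the complex is the tensor product of the Dolbeault complex of $B$ and the de Rham complex of the circle. This gives both formulas. ∎

*Proof of Theorem 5.* We first realize every class of $H^1_b(X,T)$ by a deformation of $N$.

Contraction with $(\omega_1,\omega_2)$ is injective on $H^0(B,T_B)$. So $H^0(B,\mathcal A)$ consists of the two vertical fields. By the formula for $\bar L$, varying $a$ in $\mathbb C^2$ produces the summand $H^0(B,\mathcal A)\,d\theta$.

The space $H^1(B,\mathcal A)$ is generated by the image of $H^1(B,\mathcal O^2)$ together with lifts of the constant Beltrami forms $\nu$ satisfying $\nu\lrcorner\omega_1=\nu\lrcorner\omega_2=0$. Classes of the first kind come from adding constant forms to the connections of $L_1,L_2$. For those of the second kind, the linear equations on $\nu$ are exactly the conditions that $\omega_1,\omega_2$ remain of type $(1,1)$.

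We obtain a smooth family $J_\lambda$ of complex structures on a neighbourhood of $N_0$, passing through $J_a$, whose Kodaira–Spencer map onto $H^1_b(X,T)$ is surjective. In particular $\mathcal W=0$.

Now let $\phi_t$ be a real analytic path of CR structures with $\phi_0=0$. We claim that for every $k$ there are smooth paths of parameters $\lambda(t)$ and of embeddings $f_t$ of $N$ into that neighbourhood, starting at $J_a$ and the inclusion, such that $f_t^*J_{\lambda(t)}$ induces $\phi_t+O(t^k)$ on $X$.

This is clear for $k=1$. Suppose it holds for $k$. Both families of $(0,1)$ bundles on $X$ are involutive, so the coefficient of $t^k$ in their difference is $\bar\partial_b$-closed. It is therefore a Kodaira–Spencer form plus some $\bar\partial_bv$. Changing $\lambda(t)$ and $f_t$ at order $t^k$ removes it, which proves the claim.

By Gray's theorem, a further change of order $t^k$ makes the induced contact structure equal to $H$. Theorem 2(2) then gives $h_t\to0$ with $\kappa(\phi_t,h_t)=O(t^k)$. For each small $\varepsilon>0$, the subanalytic function
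$$t\longmapsto\min_{|h|\le\varepsilon}\|\kappa(\phi_t,h)\|^2$$
is thus $O(t^k)$ for every $k$. By the Łojasiewicz inequality [BM88], it vanishes near $t=0$. Theorem 2(1) provides the fillings, and they tend to $N$ because $\varepsilon$ is arbitrary. ∎

**Remark 4.2.** By Lemma 4.1, every closed scalar $(0,1)$-form on this $X$ is locally exact. Every smoothly trivial CR line bundle on $X$ is therefore locally CR trivial. This disproves the conjecture, made at the end of [BH17], that the main theorem of that paper extends to dimension 7. By [BH17, Theorem 3.1], it also shows that $H^{0,2}_b(X)$ is not Hausdorff.

## References

[Aka81] T. Akahori, The new estimate for the subbundles $E_j$ and its application to the deformation of the boundaries of strongly pseudo convex domains, *Invent. Math.* 63 (1981).

[Ang90] S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990).

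[Bar88] D. Barrett, A remark on the global embedding problem for three-dimensional CR manifolds, *Proc. Amer. Math. Soc.* 102 (1988).

[BdM71] L. Boutet de Monvel, Boundary problems for pseudo-differential operators, *Acta Math.* 126 (1971).

[BE90] D. Burns and C. Epstein, Embeddability for three-dimensional CR-manifolds, *J. Amer. Math. Soc.* 3 (1990).

[BH17] J. Brinkschulte and C. D. Hill, Non locally trivializable CR line bundles over compact Lorentzian CR manifolds, arXiv:1706.05346.

[Biq02a] O. Biquard, Métriques autoduales sur la boule, *Invent. Math.* 148 (2002).

[Biq02b] O. Biquard, Sur des variétés de Cauchy-Riemann dont la forme de Levi a une valeur propre positive, arXiv:math/0202277.

[Bla94] J. Bland, Contact geometry and CR structures on $S^3$, *Acta Math.* 172 (1994).

[BM88] E. Bierstone and P. Milman, Semianalytic and subanalytic sets, *Publ. Math. IHÉS* 67 (1988).

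[Eps92] C. Epstein, CR-structures on three-dimensional circle bundles, *Invent. Math.* 109 (1992).

[FK72] G. Folland and J. J. Kohn, *The Neumann problem for the Cauchy–Riemann complex*, Princeton University Press, 1972.

[Ham77] R. Hamilton, Deformation of complex structures on manifolds with boundary I, *J. Differential Geom.* 12 (1977).

[Hör65] L. Hörmander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, *Acta Math.* 113 (1965).

[JT83] H. Jacobowitz and F. Trèves, Aberrant CR structures, *Hokkaido Math. J.* 12 (1983); erratum, 42 (2013).

[Kir79] G. Kiremidjian, A direct extension method for CR structures, *Math. Ann.* 242 (1979).

[KN65] J. J. Kohn and L. Nirenberg, Non-coercive boundary value problems, *Comm. Pure Appl. Math.* 18 (1965).

[KP88] T. Kato and G. Ponce, Commutator estimates and the Euler and Navier–Stokes equations, *Comm. Pure Appl. Math.* 41 (1988).

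[Lem92] L. Lempert, On three-dimensional Cauchy–Riemann manifolds, *J. Amer. Math. Soc.* 5 (1992).
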